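\documentclass[12pt, a4paper, abstracton]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hf}{H^{\mathrm{fin}}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Symb}{\operatorname{Symb}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Result}
\newtheorem{lem}[thm]{Lemma}
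\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title{$K$-homology classes of elliptic uniform pseudodifferential operators without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the uniform $K$-homology class of an elliptic uniform pseudodifferential operator on a complete $m$-manifold whose Ricci curvature is bounded below and whose curvature is bounded in $L^q$-mean on unit balls. The class is determined by the homotopy class of the principal symbol. Nothing is assumed about the injectivity radius or the derivatives of the curvature. For $m\ge4$ the result holds exactly in the range $q\ge m/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

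The $K$-homology class of an elliptic operator on an open manifold does not record whether the local estimates for the operator are the same everywhere. \v{S}pakula's uniform $K$-homology $K^u_\ast(M)$ does, and it is the domain of an index map to the $K$-theory of the uniform Roe algebra \cite{spakula}. \v{S}pakula constructed the uniform classes of Dirac operators on manifolds of bounded geometry. Engel \cite[Section~9]{engel} extended this to all symmetric, elliptic uniform pseudodifferential operators on such manifolds and proved that the class is determined by the principal symbol. He went on to prove Poincar\'e duality and index theorems \cite{engel_pd,engel_index}, and Lyko \cite{lyko} treated boundary value problems. As far as we know, all existing constructions of these classes assume bounded geometry, i.e., a positive injectivity radius and bounds on the curvature and on all of its derivatives. Already a hyperbolic manifold with a cusp is excluded.

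The aim of this paper is to determine how much of this assumption is needed. We replace it by a lower bound on the Ricci curvature together with
\begin{equation}\label{eq:hyp}
\sup_{x\in M}\ \frac1{\vol B_1(x)}\int_{B_1(x)}\big(|\Rm|+|\Rm^E|\big)^q<\infty ,
\end{equation}
where $\Rm$ and $\Rm^E$ are the curvature tensors of the manifold $M^m$ and of the bundle $E$, and
\begin{equation}\label{eq:range}
q\ge m/2\ \text{ if } m\ge4,\qquad q>\max\{1,m/2\}\ \text{ if } m\le 3 .
\end{equation}

The uniform calculi of \cite{shubin,engel} are defined in normal coordinate charts of a fixed size, and we have no such charts. We therefore quantize symbols globally, by means of the operator $\Lambda=(1+\nabla^\ast\nabla)^{1/2}$ and the Riesz transform $-i\nabla\Lambda^{-1}$. Generating pseudodifferential operators from Riesz transforms is the idea behind Cordes' comparison algebras \cite{cordes}; see also Kordyukov--Sukochev--Zanin \cite{ksz}. The main work is to prove that the components of the Riesz transform commute modulo \emph{uniformly} locally compact operators under \eqref{eq:hyp} alone. We also have to allow non-homogeneous symbols, since Engel does and since they cannot be approximated by homogeneous ones \cite{melo}. Our operators include all of Engel's if the geometry is bounded. In general they include the first order differential operators with Lipschitz coefficients, and an operator of every order for every symbol with bounded derivatives.

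At the scale invariant exponent $q=m/2$ the curvature can concentrate, and the uniform elliptic estimate fails even for Dirac operators. So we cannot study $\chi(P)$, for a normalizing function $\chi$, through the wave operators as in \cite{engel}. Instead we compare $\chi(P)$ directly with the sign of $P\Lambda^{-k}$, where $k$ is the order. This also gives the dependence on the symbol without the use of weak homotopies. For bounded transforms of higher order operators in ordinary $K$-homology see Fries \cite{fries}.

\begin{mainthm*}[Theorems~\ref{thm:main} and \ref{thm:sharp}]
Let $M$ be a complete Riemannian manifold of dimension $m$ with Ricci curvature bounded below, and let $E$ be a Hermitian bundle with connection. Assume \eqref{eq:hyp} for some $q$ in the range \eqref{eq:range}.

Then every symmetric, elliptic uniform pseudodifferential operator $P$ on $E$ has a class $[P]\in K_\ast^u(M)$, which is determined by the homotopy class of its principal symbol. If the order is positive, the class is represented by the bounded transform of $P$. For bounded geometry it is Engel's class.

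For every $m\ge2$ and $0<q<m/2$ the conclusion fails for a Dirac operator on a flat manifold. Without the Ricci bound it fails for every finite $q$.
\end{mainthm*}

Thus the range of exponents is optimal for $m\ge4$. For $m=2,3$ it is optimal up to the single value $q=m/2$, which we leave undecided.

\section{Admissible manifolds and bundles}

In this section we fix the geometric setting and collect the standard facts that we use. Throughout, $M$ is a complete Riemannian manifold of dimension $m$ without boundary.\footnote{We allow countably many components and place them at infinite distance from each other.} Bundles are Hermitian, of finite rank, and carry a compatible connection. Put $v(x)=\vol B_1(x)$, and write $w\in L^r_u$ if $\sup_x v(x)^{-1}\int_{B_1(x)}|w|^r<\infty$.

\begin{defn}
Fix $q$ as in \eqref{eq:range}. The manifold $M$ is \emph{admissible} if its Ricci curvature is bounded below and $\Rm\in L^q_u$. A bundle $E$ over it is \emph{admissible} if $\Rm^E\in L^q_u$.
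\end{defn}

\begin{examples}
Every complete manifold of bounded sectional curvature is admissible, for instance every complete locally symmetric space. By the $L^2$ curvature estimate of Cheeger--Naber \cite{cn}, a complete $4$-manifold with bounded Ricci curvature and $\inf v>0$ is admissible with $q=2$. Sums, tensor products and parallel subbundles of admissible bundles are admissible.
\end{examples}

Up to the end of Section~\ref{sec:classes} all manifolds and bundles are admissible. We put
\[W=1+|\Rm|+|\Rm^E|,\qquad \sigma=m/(2q).\]
Then $W^{1/2}\in L_u^{m/\sigma}$, $0<\sigma\le1$ and $\sigma<m/2$. If $m\le3$, then $\sigma<1$.

Let $\Delta=\nabla^\ast\nabla$, $\Lambda=(1+\Delta)^{1/2}$ and $L=\log\Lambda$. We use the same letters on every bundle. Let $H^s$ be the scale of Hilbert spaces with norms $\|\Lambda^su\|$. We need the following facts.
\begin{itemize}
\item By the Bishop--Gromov inequality, $\vol B_t(x)\ge ct^mv(x)$ for $t\le1$. For each $r$, the numbers $v(x)$ and $v(y)$ are comparable if $d(x,y)\le r$, and a maximal $1$-separated set $\Gamma\subset M$ has a bounded number of points in each ball of radius $r$.
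\item By completeness, $H^1=\{u\in L^2:\nabla u\in L^2\}$. The powers of $\Delta$ and all operators of Dirac type are essentially self-adjoint on $C_c^\infty$. If $g$ is bounded and even with Fourier transform supported in $[-1,1]$, then $g(\sqrt\Delta)$ has propagation at most $1$ \cite{chernoff,cgt}.
\item The heat kernel of $\Delta$ is dominated by the scalar heat kernel \cite{gueneysu}. The latter is at most $C/\vol B_{\sqrt t}(x)$ at $(x,x)$ for $t\le1$ \cite{liyau}.
\end{itemize}
Let $\Pi_j=1_{[j,j+1)}(L)$, so that $\Pi_j=0$ for $j<0$. Since $\Pi_j\le C\exp(-e^{-2j}\Delta)$, we get for Borel sets $\Omega\subset M$
\begin{equation}\label{eq:weyl}
\|1_\Omega\Pi_j\|_2^2\le Ce^{jm}\int_\Omega v^{-1},\qquad |(\Pi_ju)(x)|^2\le Ce^{jm}v(x)^{-1}\|u\|^2 .
\end{equation}
Here and below $\|-\|_p$ is the norm of the Schatten class $\cL^p$.

Constants never depend on points of $M$. In Sections~\ref{sec:regular}--\ref{sec:pdo} they depend on a bundle only through its rank and the $L^q_u$-bound of its curvature, and they do so at most polynomially.\footnote{This can be read off from each proof. It is used only in Proposition~\ref{prop:existence}.} The meaning of ``for large $p$'' does not depend on the bundle. Operator-valued integrals are weak integrals. Schatten norms are weakly lower semicontinuous, so they may be estimated under the integral sign.

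\section{Regular operators}\label{sec:regular}

We now introduce the algebra in which our operators of order zero will lie. Operators between two bundles are regarded as operators on their direct sum.

Let $\cF$ be the set of $1$-Lipschitz functions $M\to[-1,1]$ that are supported in a ball of radius $2$. A family of operators is \emph{uniformly approximable} if for each $\varepsilon>0$ its members are $\varepsilon$-close to operators of uniformly bounded rank.

\begin{defn}
A bounded operator $T$ on $L^2(E)$ belongs to $\fD$ if $\{[T,f]:f\in\cF\}$ is uniformly approximable, and to $\fL$ if $\{Tf:f\in\cF\}$ is. We put $\fC=\fL\cap\fL^\ast$ and write $T\equiv T'$ for $T-T'\in\fC$. The spaces $\fD_p\subset\fD$ and $\fC_p\subset\fC$ are defined by finiteness of the respective norms
\[\|T\|+\sup_{f\in\cF}\|[T,f]\|_p,\qquad \|T\|+\sup_{f\in\cF}\big(\|Tf\|_p+\|fT\|_p\big).\]
\end{defn}

A partition of unity writes any compactly supported Lipschitz function as a linear combination of elements of $\cF$. The number and size of the coefficients depend only on its supremum, its Lipschitz constant and the diameter of its support. Hence $\fD$ and $\fC$ are the \emph{uniformly pseudolocal} and the \emph{uniformly locally compact} operators of \cite{spakula,engel}. The following is immediate from the definitions: $\fD$ is a $C^\ast$-algebra, $\fL$ is a closed left ideal of the bounded operators, $\fC=\fL\cap\fD$ is a closed ideal of $\fD$, and $\fC_p$ is a Banach ideal of the Banach $^\ast$-algebra $\fD_p$.

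The first half of the next proof is Cwikel's argument \cite{cwikel}.

\begin{lem}\label{lem:cwikel}
Let $0<s<m/2$ and let $w\in L_u^{m/s}$ be a bundle map. Then $w\Lambda^{-s}\in\fC_p$ for large $p$. In particular, for each $\varepsilon>0$ we have $\Lambda^{-\varepsilon}\in\fC_p$ for large $p$.
\end{lem}

\begin{proof}
We may assume that $w$ is a non-negative function. Let $U$ be a ball of radius $3$, and for $i,l\in\IZ$ put
\[\Omega_i=\{x\in U: e^{is}\le w(x)<e^{(i+1)s}\},\qquad T_l=\sum_i1_{\Omega_i}w\Lambda^{-s}\Pi_{i+l}.\]
The summands have orthogonal ranges and orthogonal initial spaces. So $\|T_l\|\le Ce^{-ls}$, and \eqref{eq:weyl} gives
\[\|T_l\|_2^2\le Ce^{l(m-2s)}\sum_ie^{im}\int_{\Omega_i}v^{-1}\le Ce^{l(m-2s)} .\]
Let $p>m/s$. For $l<0$ we use $\|T_l\|_p\le\|T_l\|_2$, and for $l\ge0$ we use $\|T_l\|_p^p\le\|T_l\|^{p-2}\|T_l\|_2^2\le Ce^{l(m-ps)}$. Summing over $l$ gives $\|1_Uw\Lambda^{-s}\|_p\le C$. The case $w=1$ shows that $\|\Lambda^{-\varepsilon}1_U\|_p\le C$ for large $p$.

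It remains to bound $w\Lambda^{-s}$ and $w\Lambda^{-s}f$. Write $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. Let $g$ be the convolution of $\langle\lambda\rangle^{-s}$ with an even, non-negative Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. Then $g$ is comparable to $\langle\lambda\rangle^{-s}$ and differs from it by $O(\langle\lambda\rangle^{-s-1})$. The operator $G=g(\sqrt\Delta)$ has propagation at most $1$, so
\[\|wGu\|^2\le\sum_{x\in\Gamma}\|1_{B_1(x)}wG1_{B_2(x)}u\|^2\le C\|u\|^2 .\]
Hence $w\Lambda^{-s}$ is bounded. For $f\in\cF$ we have $w\Lambda^{-s}f=1_UwGf+w\Lambda^{-s}b(\Lambda)\Lambda^{-1}f$ with a suitable ball $U$ and a bounded function $b$. Both terms are bounded in $\cL^p$.
\end{proof}

Consequently the space $\fN$ of all $\Lambda^{-1/4}Z\Lambda^{-1/4}$ with $Z$ bounded lies in $\fC_p$ for large $p$.

We shall often divide a commutator by a function of the frequencies, and we use the following notation for this. Let $\Hf$ be the algebraic sum of the ranges of the $\Pi_j$. Let $X$ be a sesquilinear form on $\Hf$ whose blocks $\Pi_lX\Pi_j$ are bounded, and put $\alpha_t(X)=\Lambda^{it}X\Lambda^{-it}$. For a Schwartz function $h(y)=\int\hat h(t)e^{ity}dt$ we define blockwise
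\begin{equation}\label{eq:schur}
h(\delta)X=\int\hat h(t)\,\alpha_t(X)\,dt .
\end{equation}
This is the Schur product of $X$ with $h(s-s')$, where $s,s'$ are the spectral variables of $L$. Each block sees only the values of $h$ on a compact interval, so $h(\delta)X$ makes sense for all smooth $h$. We have $h_1(\delta)h_2(\delta)=(h_1h_2)(\delta)$ and $e^{z\delta}X=\Lambda^zX\Lambda^{-z}$.

Fix a real, even $h_0\in C_c^\infty((-1,1))$ with $h_0(0)=1$ and put $X^\flat=h_0(\delta)X$. Then $(X^\flat)^\ast=(X^\ast)^\flat$, and $X^\flat$ enlarges spectral supports with respect to $L$ by less than $1$. In particular it is tridiagonal with respect to the $\Pi_j$.

Let $\Lip(E,F)$ be the space of bundle maps with finite norm $\|a\|_\infty+\|\nabla a\|_\infty$.

\begin{lem}\label{lem:lip}
Let $a\in\Lip(E,F)$. There is an $N$ such that
\[\|\Lambda^{1/2}(\alpha_t(a)-a)\Lambda^{1/2}\|\le C\langle t\rangle^N\|\nabla a\|_\infty,\qquad \|(\Lambda a\Lambda^{-1}-a)\Lambda^{1/2}\|\le C\|\nabla a\|_\infty .\]
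For $f\in\cF$ and large $p$ we have $\|\alpha_t(f)-f\|_p\le C\langle t\rangle^N$ and $\|\Lambda f\Lambda^{-1}-f\|_p\le C$.
\end{lem}

\begin{proof}
The Leibniz rule gives $\Lambda^2a-a\Lambda^2=\Lambda X-Y\Lambda$ as forms, with the bounded operators $X=(\nabla\Lambda^{-1})^\ast(\nabla a)$ and $Y=(\nabla a^\ast)^\ast\nabla\Lambda^{-1}$. Put $X_0=\Lambda^{-1/2}X\Lambda^{-1/2}$ and $Y_0=\Lambda^{-1/2}Y\Lambda^{-1/2}$. Then $2\sinh(\delta)a=e^{\delta/2}X_0-e^{-\delta/2}Y_0$, and therefore
\begin{align*}
\alpha_t(a)-a&=h_t^+(\delta)X_0-h_t^-(\delta)Y_0,\qquad h_t^\pm(y)=\frac{(e^{ity}-1)e^{\pm y/2}}{2\sinh y},\\
\Lambda a\Lambda^{-1}-a&=X\Lambda^{-1}-\frac1{2\cosh(\delta/2)}(X_0+Y_0).
\end{align*}
The multipliers are Schwartz functions whose seminorms grow polynomially in $t$. So \eqref{eq:schur} gives the first two estimates. If $a=f$ is supported in the ball $U$, then $X=X1_U$ and $Y=1_UY$. By Lemma~\ref{lem:cwikel} the operators $X_0$, $Y_0$ and $X\Lambda^{-1}$ are then bounded in $\cL^p$.
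\end{proof}

From now on $p$ is large. The lemma shows that $\Lambda^{it}\in\fD_p$, with norm growing polynomially in $t$. So $\alpha_t$ acts on $\fD_p$ and on $\fC_p$ with polynomial growth.

\begin{defn}[Regular operators]
Let $\fA_p$ be the space of all $T\in\fD_p$ with finite norm $\|T\|_{\fD_p}+\sup_{|t|\le1}\|\alpha_t(T)-T\|_{\fC_p}$. An operator is \emph{regular} if it lies in some $\fA_p$.
\end{defn}

This is a Banach $^\ast$-algebra. It contains the Lipschitz bundle maps, and it contains $\fC_p$ as an ideal.

\begin{lem}\label{lem:regular}
Let $T\in\fA_p$ and $z\in\IR$.
\begin{enumerate}
\item We have $\Lambda^zT^\flat\Lambda^{-z}-T\in\fC_p$, and $\|\Lambda^zf^\flat\Lambda^{-z}-f\|_p\le C_z$ for $f\in\cF$.
\item If $T=T^\ast$, then $\|e^{i\tau T}\|_{\fA_p}\le C(1+|\tau|\,\|T\|_{\fA_p})^2$ for $\tau\in\IR$. Hence $g(T)\in\fA_p$ for all smooth $g$.
\end{enumerate}
\end{lem}

\begin{proof}
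By telescoping, $\|\alpha_t(T)-T\|_{\fC_p}$ grows polynomially. With $h(y)=e^{zy}h_0(y)$ we have $\Lambda^zT^\flat\Lambda^{-z}-T=\int\hat h(t)(\alpha_t(T)-T)dt$, and likewise for $f$. This proves Point~1. For Point~2, Duhamel's formula gives $\|[e^{i\tau T},f]\|_p\le|\tau|\,\|[T,f]\|_p$ and
\[\alpha_t(e^{i\tau T})-e^{i\tau T}=i\int_0^\tau e^{ir\alpha_t(T)}(\alpha_t(T)-T)e^{i(\tau-r)T}dr .\]
Multiply by $f$ on either side and commute $f$ past the adjacent exponential. This gives the estimate. The last claim follows by Fourier inversion.
\end{proof}

\section{The Riesz transform}

This section is the place where the bound on the full curvature tensor is used. Put
\[\cR=-i\nabla\Lambda^{-1},\quad \cR'=-i\Lambda^{-1}\nabla\ \colon\ L^2(E)\to L^2(T^\ast M\otimes E).\]
Let $\tr$ be the contraction of the first two factors $T^\ast M$. From $\nabla^\ast=-\tr\nabla$ we get $(\cR')^\ast=\tr\circ\,\cR$, so both operators are bounded. By interpolation, so is $\Lambda^{-1/2}\cR\Lambda^{1/2}$. For a Lipschitz map $a$, which we identify with $1\otimes a$, we have
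\begin{equation}\label{eq:Ra}
a\cR-\cR a=\cR(\Lambda a\Lambda^{-1}-a)+i(\nabla a)\Lambda^{-1}.
\end{equation}
Lemmas~\ref{lem:cwikel} and \ref{lem:lip} thus give $\cR,\cR'\in\fD_p$. Finally, two applications of the Ricci identity yield
\begin{equation}\label{eq:bochner}
\Delta\nabla u-\nabla\Delta u=V_1\nabla u+\nabla^\ast(V_2u),\qquad |V_1|,|V_2|\le CW .
\end{equation}
In this divergence form no derivative of the curvature appears.

In the next lemma the curvature term cannot simply be absorbed, because its $L^{m/2}$-norm need not be small on small balls. We use instead the interpolation argument of Hamilton \cite[Section~12]{hamilton}.

\begin{lem}\label{lem:hessian}
Let $m\ge4$. If $u=\Pi_ju$, then $\|\nabla^2u\|+\|Wu\|\le Ce^{2j}\|u\|$. Consequently $\Lambda^{1/2}\nabla\Lambda^{-3/2}$ is bounded.
\end{lem}

\begin{proof}
The section $u$ is smooth. Fix $x\in\Gamma$ and take $L^r$-norms on $B_2(x)$ with respect to the measure $d\!\vol/v(x)$, so that $\|W\|_{L^{m/2}}\le C$. Let $\eta\colon M\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_1(x)$ and zero outside $B_2(x)$. Put $a=2m/(m-2)$ and $b=2m/(m-4)\le\infty$, and
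\[H=\|\eta^2\nabla^2u\|_{L^2},\quad G=\|\eta\nabla u\|_{L^a},\quad N=\|\nabla u\|_{L^2}+\|\Delta u\|_{L^2}+\|u\|_{L^b}.\]
H\"older's inequality gives $\|Wu\|_{L^2}\le CN$ and $\int W\eta^4|\nabla u|^2\le CG^2$. Pairing \eqref{eq:bochner} with $\eta^4\nabla u$ and integrating by parts we obtain
\[H^2\le CN(H+N)+CG^2 .\]
Another integration by parts, and H\"older's inequality with $\frac1b+\frac{a-2}a+\frac12=1$, give
\[G^a\le C\int|u|\,|\eta\nabla u|^{a-2}\big(\eta^2|\nabla^2u|+|\nabla u|\big)\le CNG^{a-2}(H+N).\]
So $H^2\le CN(H+N)$, that is, $H\le CN$.

Choose an even Schwartz function $g$ with $g\ge1$ on $[-e,e]$ and Fourier transform supported in $[-1,1]$. Then $u=g(e^{-j}\sqrt\Delta)\tilde u$ with $\|\tilde u\|\le\|u\|$, and the values of $u$ on $B_2(x)$ depend only on $1_{B_3(x)}\tilde u$. We bound $\|u\|_{L^\infty}$ by summing the second estimate in \eqref{eq:weyl} over all spectral intervals, and interpolate with $\|u\|_{L^2}$. Since $1-2/b=4/m$, the result is
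\[v(x)\|u\|_{L^b}^2\le Ce^{4j}\|1_{B_3(x)}\tilde u\|^2 .\]
Now multiply $H^2+\|Wu\|_{L^2}^2\le CN^2$ by $v(x)$ and sum over $x\in\Gamma$. This proves the first claim.

It follows that $\|\Pi_l\nabla\Pi_j\|\le C\min\{e^j,e^{2j-l}\}$. So the blocks of $\Lambda^{1/2}\nabla\Lambda^{-3/2}$ have norm at most $Ce^{-|l-j|/2}$, and Schur's test applies.
\end{proof}

\begin{prop}\label{prop:riesz}
The operator $\cR$ is regular, and $\cR-\cR'\in\fC_p$ for large $p$. If $\tau$ is the flip of $T^\ast M\otimes T^\ast M$, then
\begin{equation}\label{eq:relations}
\cR^\ast\cR\equiv1,\qquad \cR^\ast\equiv\tr\circ\,\cR,\qquad \tau\cR^2\equiv\cR^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be $\cR-\cR'$, or $\alpha_t(\cR)-\cR$ with $|t|\le1$. These operators are bounded in $\fD_p$. If $f'=1$ on the support of $f$, then $Tf=[T,f']f+f'Tf$. So the first two claims follow once we show
\begin{equation}\label{eq:twosided}
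\|fTf'\|_p\le C\qquad\text{for all }f,f'\in\cF .
\end{equation}

\textbf{The case $m\ge4$.} By Lemma~\ref{lem:hessian} we may pair \eqref{eq:bochner} with elements of $\Hf$ and integrate by parts, using cut-off functions that tend to $1$. So \eqref{eq:bochner} holds as an identity of forms on $\Hf$. Let $S=\Lambda^{1/2}\nabla\Lambda^{-3/2}$, on $E$ or on $T^\ast M\otimes E$. Then
\begin{align*}
K:=2\sinh(\delta)e^{-\delta/2}\cR&=-i\Lambda^{-3/2}[\Lambda^2,\nabla]\Lambda^{-3/2}\\
&=-i(\Lambda^{-3/2}V_1\Lambda^{-1/2})S-iS^\ast(\Lambda^{-1/2}V_2\Lambda^{-3/2}).
\end{align*}
Since $3/2<m/2$, Lemma~\ref{lem:cwikel} applies to $W^{3/4}\Lambda^{-3/2}$ and to $W^{1/4}\Lambda^{-1/2}$. Hence both brackets lie in $\fC_p$. So $K$ is bounded and $\|fKf'\|_p\le C$. By Lemma~\ref{lem:lip}, $\|f\alpha_r(K)f'\|_p$ grows polynomially in $r$. Now $T=h(\delta)K$, where $h(y)$ is one of the Schwartz functions $1/(2\cosh(y/2))$ and $h_t^+(y)$. This proves \eqref{eq:twosided}.

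\textbf{The case $m\le3$.} Let $D=d^\nabla+(d^\nabla)^\ast$ act on $E$-valued differential forms, and put $B=(1+D^2)^{1/2}$. The Weitzenb\"ock formula reads $B^2=\Lambda^2+V$ with $|V|\le CW$. By Lemma~\ref{lem:cwikel} the operator $\Lambda^{-\sigma}V\Lambda^{-\sigma}$ is bounded. As $\sigma<1$, the norms $\|Bu\|$ and $\|\Lambda u\|$ are equivalent on the common core $C_c^\infty$. By interpolation $K_0=B^{-\sigma}V\Lambda^{-\sigma}$ is bounded.

Define $\delta'$ like $\delta$, but from the group $X\mapsto B^{it}X\Lambda^{-it}$, and put $\varepsilon=1-\sigma\in(0,1)$. Then
\[2\sinh(\delta')1=B^{-1}V\Lambda^{-1}=e^{-\varepsilon\delta'}(K_0\Lambda^{-2\varepsilon}).\]
For $0\le\operatorname{Re}z\le1$ the function $(e^{zy}-1)e^{-\varepsilon y}/(2\sinh y)$ is Schwartz. Hence $B^z\Lambda^{-z}=1+Z_z\Lambda^{-2\varepsilon}$, where $Z_z$ is bounded, locally uniformly in $z$. From
\[\Lambda^{z-1}D\Lambda^{-z}=(B^{1-\bar z}\Lambda^{\bar z-1})^\ast\,DB^{-1}\,(B^z\Lambda^{-z})\]
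we conclude that $\|f(\Lambda^{z-1}D\Lambda^{-z}-DB^{-1})f'\|_p\le C$. For $z=0$, $1$ and $1+it$, the component of $-i\Lambda^{z-1}D\Lambda^{-z}$ from $0$-forms to $1$-forms is $\cR'$, $\cR$ and $\alpha_t(\cR)$, respectively. This proves \eqref{eq:twosided}.

It remains to check \eqref{eq:relations}. We have $\cR^\ast\cR=1-\Lambda^{-2}$ and $\cR^\ast\equiv(\cR')^\ast=\tr\circ\,\cR$. By the Ricci identity, $(1-\tau)\cR'\cR=\pm\Lambda^{-1}\Rm^E\Lambda^{-1}$, and this lies in $\fC$ because $W^{1/2}\Lambda^{-1}$ does.
\end{proof}

\section{Uniform pseudodifferential operators}\label{sec:pdo}

We write non-zero covectors as $\xi=e^s\omega$, with $s\in\IR$ and $\omega$ in the unit sphere bundle $S^\ast M$. The latter carries the Sasaki metric. Our quantization will substitute $L$ for $s$ and $\cR$ for $\omega$.

\begin{defn}[Symbols]
The space $\Symb(E,F)$ is the closure, in the supremum norm, of the bounded Lipschitz sections of the pull-back of $\operatorname{Hom}(E,F)$ to $\IR\times S^\ast M$. A symbol is \emph{elliptic} if for some $s_0$ it has a bounded inverse on $\{s\ge s_0\}$.
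\end{defn}

Call a smooth map $A\colon\IR\to\Lip(E,F)$ a \emph{coefficient} if it is bounded together with all its derivatives. Let $\omega^j$ be the symbol $e\mapsto\omega^{\otimes j}\otimes e$. A \emph{polynomial symbol} is a finite sum $\sum_jA_j(s)\omega^j$ with coefficients $A_j$. These symbols are closed under products and adjoints. They are also dense: convolve a Lipschitz symbol with a bump function in $s$, and on each sphere with the normalized kernel $c_d(1+\langle\omega,\omega'\rangle)^d$. Both operations commute with parallel transport, so the result has Lipschitz coefficients.

We first quantize coefficients. Choose $\phi\in C_c^\infty((-1,1))$ whose translates $\phi_j=\phi(\cdot-j)$, $j\in\IZ$, form a partition of unity. Choose a real $\psi\in C_c^\infty(\IR)$ equal to $1$ on $[-3,3]$, and let $\psi_j$ be its translates. Let $Z$ be a smooth function on $\IR$ with values in the bounded operators, bounded with all its derivatives. Write $\psi_j(s)Z(s)=\int\hat Z_j(t)e^{its}dt$, so that $\hat Z_j$ decays rapidly, uniformly in $j$. On $\Hf$ we define
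\[Z(L)=\sum_{j\ge0}\int\hat Z_j(t)\Lambda^{it}\phi_j(L)\,dt .\]
By the convolution theorem, multiplying $\int\hat Z_j(t)\Lambda^{it}dt$ from the right by $g(L)$, for $g\in C_c^\infty(\IR)$, has the effect of replacing $\psi_jZ$ by $g\psi_jZ$. So the definition does not depend on the cut-offs, and
\begin{equation}\label{eq:local}
Z(L)u=\int\hat Z_j(t)\Lambda^{it}u\,dt\qquad\text{if }u=1_{[j-2,j+2]}(L)u .
\end{equation}
In particular $\|Z(L)\Pi_j\|\le C\|Z\|_{C^2}$ with an absolute constant. Thus $Z(L)\Lambda^{-\varepsilon}$ is bounded for every $\varepsilon>0$, and therefore it lies in $\fL$.

\begin{lem}\label{lem:coeff}
Let $A$ and $B$ be coefficients. Then $A(L)\in\fA_p$ for large $p$, with norm controlled by finitely many seminorms of $A$. Its norm in $\fD/\fC$ is at most $C_0\max_{i\le2}\|\partial_s^iA\|_\infty$, where $C_0$ is an absolute constant. Moreover,
\[A(L)B(L)\equiv(AB)(L),\qquad \cR A(L)\equiv A(L)\cR,\qquad A(L)^\ast\equiv A^\ast(L).\]
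\end{lem}

\begin{proof}
By Lemma~\ref{lem:lip} we have $\alpha_t(A(s))-A(s)=\Lambda^{-1/2}Z_t(s)\Lambda^{-1/2}$, with polynomial bounds in $t$. Hence
\[\alpha_t(A(L))-A(L)=\Lambda^{-1/2}Z_t(L)\Lambda^{-1/2}\in\fN,\qquad A(L)^\flat-A(L)\in\fN .\]
The form $A(L)^\flat$ is tridiagonal, and its blocks are bounded by an absolute constant times $\max_{i\le2}\|\partial_s^iA\|_\infty$. So $A(L)$ is bounded, and the estimate for the quotient norm will follow once $A(L)\in\fD_p$.

Let $f\in\cF$ and $\gamma=\Lambda^{it}\phi_j(L)$. By Lemma~\ref{lem:lip} and Fourier inversion, $[\gamma,f]$ is bounded in $\cL^{p/2}$ and has the form $\Lambda^{-1/2}Z\Lambda^{-1/2}$. The bounds are uniform in $j$ and polynomial in $t$. The same is true for $[\psi_j(L),f]$. Thus $[\gamma,f]=\psi_j(L)[\gamma,f]+[\psi_j(L),f]\gamma$ has operator norm $O(e^{-j/2})$, and so it has $\cL^p$-norm $O(e^{-j/4})$. Since $[A(L),f]=\sum_j\int\hat A_j(t)[\gamma,f]dt$, we get $A(L)\in\fD_p$, and hence $A(L)\in\fA_p$.

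Next we claim that
\begin{equation}\label{eq:claim}
A(L)X-(AX)(L)\in\fL\qquad\text{if $X=T^\flat$ with $T$ regular.}
\end{equation}
Put $K_t=\alpha_t(X)-X$, which grows polynomially in $\fC_p$. By \eqref{eq:local} the difference equals $\sum_j\int\hat A_j(t)K_t\phi_j(L)\Lambda^{it}dt$. For a residue class $\nu\in\IZ/4$ let $\phi^\nu=\sum_{j\in\nu}\phi_j$, and let $E_j=1_{(j-2,j+2)}(L)$. As $K_t$ enlarges spectral supports by less than $1$, we have $K_t\phi_j(L)=E_jK_t\phi^\nu(L)$ for $j\in\nu$. So the difference is
\[\sum_\nu\int C_\nu(t)K_t\phi^\nu(L)\Lambda^{it}dt,\qquad C_\nu(t)=\sum_{j\in\nu,\ j\ge0}\hat A_j(t)E_j .\]
Replacing $\hat A_j(t)$ by $\hat A_j(t)^\flat$ changes the $j$-th term of $C_\nu(t)$ by $O(e^{-j/2})$ and turns the sum into a band matrix. Thus $C_\nu(t)$ is bounded, and its norm decays rapidly in $t$. The function $\phi^\nu$ is smooth and periodic, so its Fourier series shows $\phi^\nu(L)\in\fD_p$. This proves \eqref{eq:claim}.

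Take $T=B(L)$ in \eqref{eq:claim}. By \eqref{eq:local} the quantization of $s\mapsto A(s)B(L)$ is $(AB)(L)$. Since $X-B(L)\in\fN$, the difference $(AX)(L)-(AB)(L)$ has the form $Z(L)\Lambda^{-1/4}$. Hence $A(L)B(L)-(AB)(L)\in\fL\cap\fD=\fC$.

Now take $T=\cR$. For a Lipschitz map $a$ we have
\[[\alpha_t(\cR),a]=\alpha_t([\cR,a])+[\alpha_t(\cR),a-\alpha_t(a)].\]
By \eqref{eq:Ra}, Lemma~\ref{lem:lip} and the boundedness of $\Lambda^{-1/2}\cR\Lambda^{1/2}$ it follows that $\|[X,a]\Lambda^{1/2}\|\le C\|\nabla a\|_\infty$. So $(AX)(L)-XA(L)$ has the form $Z(L)\Lambda^{-1/2}$, and the second relation follows.

Finally, if $u$ and $u'$ have spectral support in $[j-2,j+2]$, then
\[\langle A(L)u,u'\rangle-\langle u,A^\ast(L)u'\rangle=\int\langle[\hat A_j(t),\Lambda^{it}]u,u'\rangle\,dt=O(e^{-j})\|u\|\|u'\| .\]
Hence $(A(L)-A^\ast(L)^\ast)^\flat\in\fN$, which gives the third relation.
\end{proof}

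\begin{thm}[Quantization]\label{thm:pi}
There is a unique family of contractive linear maps $\pi\colon\Symb(E,F)\to\fD/\fC$ that respects products and adjoints and sends $A(s)\omega^j$ to the class of $A(L)\cR^j$. It maps elliptic symbols to invertible elements.
\end{thm}

\begin{proof}
We first show that $\pi$ is well defined on polynomial symbols. Suppose $\sum_{j\le d}A_j\omega^j=0$. By \eqref{eq:relations} we have $\tr\circ\,\cR^2\equiv1$. So replacing $A_j\omega^j$ by $(A_j\circ\tr)\omega^{j+2}$ changes neither the symbol nor the class of the operator, and we may assume that only $j=d-1$ and $j=d$ occur. By parity both terms vanish, i.e., both coefficients vanish on symmetric tensors. Parallel bundle maps commute with $\cR$, so by \eqref{eq:relations} the operator $\cR^j$ is congruent to its symmetrization. Hence $\sum A_j(L)\cR^j\equiv0$. By Lemma~\ref{lem:coeff}, \eqref{eq:relations} and $\omega^\ast=\tr\circ\,\omega$, the map $\pi$ respects products and adjoints.

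Let $\cP_d$ be the admissible bundle whose fibre at $x$ consists of the polynomial functions of degree at most $d$ on $S_x^\ast M$, with the $L^2$-metric of the normalized measure. Its rank is $n_d\le(1+d)^m$. Let $Y_d(\omega)\in\cP_d$ be the reproducing kernel at $\omega$. This is a polynomial symbol with $Y_d^\ast Y_d=n_d$, so $\|\pi(Y_d)\|\le n_d^{1/2}$. A polynomial symbol $a$ of degree at most $d$ factors as
\begin{equation}\label{eq:repro}
a=AY_d,\qquad A(s)(y\otimes e)=\int_{S_x^\ast M}y(\omega)\,a(s,\omega)e\,d\omega ,
\end{equation}
and $\|\partial_s^iA\|_\infty\le\|\partial_s^ia\|_\infty$. Thus $\|\pi(a)\|\le C_0n_d^{1/2}\max_{i\le2}\|\partial_s^ia\|_\infty$. Applying this to $(a^\ast a)^N$ gives
\[\|\pi(a)\|^{2N}\le C_aN^{m/2+2}\|a\|_\infty^{2N}.\]
Letting $N\to\infty$ we get $\|\pi(a)\|\le\|a\|_\infty$. So $\pi$ extends by continuity.

If $a$ is elliptic, choose a smooth $g\colon\IR\to[0,1]$ equal to $1$ for $s\le s_0$ and to $0$ for large $s$. Then $a^\ast a+g$ and $aa^\ast+g$ are invertible symbols, and $g(L)\in\fC$. Hence $\pi(a)$ is invertible.
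\end{proof}

\begin{defn}\label{defn:pdo}
A bounded operator $P\colon H^k(E)\to L^2(F)$ is a \emph{uniform pseudodifferential operator of order $k\in\IR$} if $P\Lambda^{-k}$ is regular and its class in $\fD/\fC$ is $\pi(a)$ for some symbol $a$. We call $a$ a \emph{principal symbol} of $P$.\footnote{In the usual normalization the principal symbol is $|\xi|^ka$. We do not need to know to what extent $P$ determines $a$.} The operator is \emph{elliptic} if it has an elliptic principal symbol.
\end{defn}

The rest of this section shows that the definition covers the expected operators.

\begin{examples}
Let $P=-ia\circ\nabla+b$, where $a$ is Lipschitz and $b\in L_u^{2q}$. Then $P\Lambda^{-1}=a\cR+b\Lambda^{-1}$, so $P$ has order $1$ and principal symbol $a\omega$. This includes the Dirac operator of every admissible Dirac bundle.

Suppose that $\Rm$ and $\Rm^E$ are bounded with all their derivatives, with no assumption on the injectivity radius. Integration by parts shows that $\|\Lambda^ju\|$ is equivalent to $\sum_{i\le j}\|\nabla^iu\|$. Put $\cR_j=-i\Lambda^{j-1}\nabla\Lambda^{-j}$. Then $\cR_0=\cR'$, $\cR_1=\cR$, and $\cR_{j+2}-\cR_j\in\fN$ by \eqref{eq:bochner}. Since $(-i\nabla)^k\Lambda^{-k}=\cR_1\cdots\cR_k$, every differential operator with Lipschitz leading coefficient and bounded lower order coefficients satisfies Definition~\ref{defn:pdo}, with its usual principal symbol.
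\end{examples}

\begin{prop}\label{prop:existence}
Suppose that $a$ and all its derivatives in $s$ and along the spheres are bounded and Lipschitz. Then $a$ is a principal symbol of a uniform pseudodifferential operator of any given order $k$. If $a=a^\ast$, the operator can be chosen symmetric.
\end{prop}

\begin{proof}
It suffices to find a regular lift $T$ of $\pi(a)$. If $a=a^\ast$ we replace it by its real part, and by Lemma~\ref{lem:regular} we can then take $P=\Lambda^{k/2}T^\flat\Lambda^{k/2}$.

For $m=1$ the symbol is polynomial, so let $m\ge2$. Expand $a$ in spherical harmonics and apply \eqref{eq:repro} to each term. This gives $a=\sum_dA_dY_d$. Applying powers of the spherical Laplacian to $a$ shows that every seminorm of $A_d$ decays rapidly in $d$. The curvature of $\cP_d$ is at most $Cd|\Rm|$, so our constants for $\cP_d\otimes E$ grow polynomially in $d$. It therefore suffices to lift $\pi(Y_d)$ to an operator whose $\fA_p$-norm grows polynomially.

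We have $Y_d(\omega)=\kappa_d(\langle\cdot,\omega\rangle)$ for a polynomial $\kappa_d$ of degree $d$ with $|\kappa_d|\le n_d$ on $[-1,1]$. The compression to $\cP_d$ of multiplication by $\langle\cdot,\omega\rangle$ is a self-adjoint symbol $\zeta\omega$, where $\zeta\colon T^\ast M\otimes\cP_d\to\cP_d$ is a parallel contraction. If $\iota$ is the inclusion of the constants, then $Y_d=\kappa_d(\zeta\omega)\iota$. So $\kappa_d(\operatorname{Re}(\zeta\cR))\iota$ is a lift, and $\|\operatorname{Re}(\zeta\cR)\|\le1$. By Markov's inequality $\kappa_d|_{[-1,1]}$ has an extension supported in $[-2,2]$ whose $C^4$-norm is polynomial in $d$. Now use Point~2 of Lemma~\ref{lem:regular}.
\end{proof}

\begin{prop}\label{prop:engel}
Let $M$, $E$ and $F$ have bounded geometry. Every uniform pseudodifferential operator in the sense of \cite[Section~4]{engel} satisfies Definition~\ref{defn:pdo}, with the same order and principal symbol.
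\end{prop}

\begin{proof}
In this proof ``order $\nu$'' means bounded from $H^s$ to $H^{s-\nu}$ for all $s$, and the $H^s$ are the usual Sobolev spaces. Operators of order $-1/2$ lie in $\fN$. Let $S^\nu$ be the uniform H\"ormander class of \cite{engel}. Let $\Op(a)=\sum_i\varphi_i\,a(x,D)\tilde\varphi_i$ be the quantization in normal coordinates, where $(\varphi_i)$ is a uniform partition of unity and $\tilde\varphi_i\varphi_i=\varphi_i$. We use the standard calculus \cite{shubin,engel}: $\Op$ maps $S^\nu$ continuously to operators of order $\nu$, and it respects products and adjoints up to one order less.

We need the following weak form of a known result \cite{cgt,kordyukov}. If $|g^{(n)}(\lambda)|\le C_n\lambda^{\nu-n}$ for $\lambda\ge1$ and all $n$, then
\begin{equation}\label{eq:funcalc}
g(\Lambda)-\Op(g(\langle\xi\rangle))\quad\text{has order }\nu-1/2,
\end{equation}
and each of its norms is controlled by finitely many $C_n$. Multiplying by powers of $\Lambda^2$ reduces this to $-2\le\nu<0$. The Helffer--Sj\"ostrand formula \cite{davies_calc} gives $g(\lambda)=\int_\IC\mu(z)(\lambda^2-z)^{-1}dz$ with $|\mu(z)|\le C_N\langle z\rangle^{\nu/2-1-N}|\operatorname{Im}z|^N$ for any chosen $N$. The calculus gives
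\[(\Lambda^2-z)\Op\big((\langle\xi\rangle^2-z)^{-1}\big)=1+E_z,\]
where each norm of $E_z$ as an operator of order $-1$ is bounded by a power of $\langle z\rangle/|\operatorname{Im}z|$. The difference in \eqref{eq:funcalc} is $-\int\mu(z)(\Lambda^2-z)^{-1}E_z\,dz$. For $0\le\theta\le1$ the resolvent has norm at most $C\langle z\rangle^\theta/|\operatorname{Im}z|$ in order $-2\theta$. So the integral converges in order $-1-2\theta$ whenever $2\theta<-\nu$. This proves \eqref{eq:funcalc}.

By \eqref{eq:funcalc}, if $P$ has order $k$ and symbol $\langle\xi\rangle^ka$, then $P\Lambda^{-k}\in\Op(a)+\fN$. So we have to show, for $a\in S^0$, that $\Op(a)$ is regular and lifts $\pi(a)$.

Mollify $f\in\cF$ at scale $\varepsilon$ to get $f_\varepsilon$ with $\|f-f_\varepsilon\|_\infty\le C\varepsilon$. The commutator $[\Op(a),f_\varepsilon]$ has order $-1$ and is supported in a ball of fixed radius, so its $\cL^p$-norm is at most $C\varepsilon^{-N}$. The $n$-th singular value of $[\Op(a),f]$ is therefore at most $C(\varepsilon+\varepsilon^{-N}n^{-1/p})$. Optimizing $\varepsilon$ and increasing $p$ gives $\Op(a)\in\fD_p$. The operator $2\sinh(\delta)\Op(a)=\Lambda^{-1}[\Lambda^2,\Op(a)]\Lambda^{-1}$ has order $-1$. Applying the multiplier $(e^{ity}-1)/(2\sinh y)$ to it shows $\Op(a)\in\fA_p$.

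Thus $\Op$ induces a $^\ast$-homomorphism $\pi'\colon S^0\to\fD/\fC$. It is contractive, because $(c^2-a^\ast a)^{1/2}\in S^0$ for $c>\|a\|_\infty$. Both $\pi$ and $\pi'$ vanish on symbols supported in $\{|\xi|\le C\}$. By density it suffices to compare them on $\xi/\langle\xi\rangle$ and on the symbols $A(\log\langle\xi\rangle)$, where all derivatives of $A$ in $x$ and $s$ are bounded. For the first, \eqref{eq:funcalc} gives $\cR\equiv\Op(\xi/\langle\xi\rangle)$. For the second, put $g_{j,t}(\lambda)=\lambda^{it}\phi_j(\log\lambda)$. Then
\[A(L)-\Op(A(\log\langle\xi\rangle))=\sum_j\int\hat A_j(t)\big(g_{j,t}(\Lambda)-\Op(g_{j,t}(\langle\xi\rangle))\big)dt .\]
The function $g_{j,t}$ satisfies the hypothesis of \eqref{eq:funcalc} with $\nu=1/4$ and $C_n=O(e^{-j/4}\langle t\rangle^n)$. So the sum is bounded from $H^{-1/4}$ to $L^2$, and it lies in $\fL\cap\fD=\fC$.
\end{proof}

\section{Functions of symmetric, elliptic operators}

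In this section we compute $\chi(P)$ modulo $\fC$. The key estimate is a form of Davies' theorem on the Schur multiplier $(\lambda-\mu)/(\lambda+\mu)$ \cite{davies}. We include a short proof for the exponents that we need.

\begin{lem}\label{lem:sylvester}
Let $N\ge0$ and $B\ge c>0$ be self-adjoint, and let $p=2l$ with $l$ odd. Let $X$ be a bounded operator such that $XB^{-1}$ maps into the domain of $N$ and $Z=NXB^{-1}+X\in\cL^p$. Then $\|X\|_p\le(2^{1/l}-1)^{-1}\|Z\|_p$.
\end{lem}

\begin{proof}
Multiply by spectral projections of $N$ from the left and of $B$ from the right. By lower semicontinuity we may then assume that $N$ and $B$ are bounded. In that case $X=\int_0^\infty e^{-tN}ZBe^{-tB}dt\in\cL^p$. The operator $X^\ast X-X^\ast Z=-X^\ast NXB^{-1}$ is similar to a non-positive operator, so the trace of its $l$-th power is at most $0$. Put $x=\|X\|_p$ and $z=\|Z\|_p$. Expanding the power and using H\"older's inequality gives $x^{2l}\le(x^2+xz)^l-x^{2l}$, and hence $2^{1/l}x\le x+z$.
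\end{proof}

Let $P$ be a uniform pseudodifferential operator of order $k$ on $E$ which is elliptic and symmetric on $\Hf$. Put $T=P\Lambda^{-k}$ and $S_P=\frac12(T+T^\ast)$. Symmetry means $T^\ast=e^{-k\delta}T$, so $(T^\ast)^\flat=\Lambda^{-k}T^\flat\Lambda^k$. By Lemma~\ref{lem:regular},
\begin{equation}\label{eq:real}
T-S_P\in\fC_p .
\end{equation}
In particular $S_P$ is invertible in $\fD/\fC$. Choose $c>0$ such that its spectrum there misses $[-2c,2c]$. Choose a smooth real function $g$ with $g=0$ on $(-\infty,c]$ and $g=1$ on $[2c,\infty)$, and put $\theta(x)=g(x)-g(-x)$.

\begin{thm}\label{thm:chi}
Let $k>0$, and let $\tilde P$ be any self-adjoint extension of $P\colon H^k\to L^2$. Let $\chi$ be a bounded real Borel function with $\chi(x)\to\pm1$ as $x\to\pm\infty$. Then $\chi(\tilde P)\equiv\theta(S_P)$.
\end{thm}

\begin{proof}
Write $S=S_P$, and take $p$ large and of the form $2l$ with $l$ odd. For families indexed by $f\in\cF$ we write $X_f\sim Y_f$ if $X_f-Y_f$ is bounded in $\cL^p$. The idea is to show that on the range of $g(S)$ the operator $P$ is almost intertwined with a positive operator.

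Choose a smooth real function $\beta$ with $e^{2\beta(x)}=x$ for $x\ge c$, and put $G=\exp(\beta(S)^\flat)$. By Lemma~\ref{lem:regular} and the exponential series, $G^{\pm1}$ preserves $H^k$, and both $G^{\pm1}$ and $\Lambda^kG^{\pm1}\Lambda^{-k}$ lie in $e^{\pm\beta(S)}+\fC_p$. So $B=G\Lambda^kG$ is self-adjoint on $H^k$ and strictly positive, and
\[\Lambda^kB^{-1}=(\Lambda^kG^{-1}\Lambda^{-k})G^{-1}\in e^{-2\beta(S)}+\fC_p .\]
Put $Q_f=g(S)^\flat f^\flat$. By Lemma~\ref{lem:regular} it preserves $H^k$, and $Q_f\sim g(S)f\sim\Lambda^kQ_f\Lambda^{-k}$. Together with \eqref{eq:real} this gives
\begin{equation}\label{eq:intertwine}
PQ_fB^{-1}=T(\Lambda^kQ_f\Lambda^{-k})(\Lambda^kB^{-1})\sim Sg(S)e^{-2\beta(S)}f=g(S)f\sim Q_f .
\end{equation}

Let $\Pi_-=1_{(-\infty,0]}(\tilde P)$ and $X_f=\Pi_-Q_f$. Multiplying \eqref{eq:intertwine} by $\Pi_-$ gives $|\tilde P|X_fB^{-1}+X_f\sim0$. By Lemma~\ref{lem:sylvester} we get $X_f\sim0$. Hence $\Pi_-g(S)\in\fL$.

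Next, $Q_fB^{-1}\sim g(S)f\Lambda^{-k}(\Lambda^kB^{-1})\sim0$. Multiplying \eqref{eq:intertwine} by $(\tilde P+i)^{-1}$ therefore gives $(\tilde P+i)^{-1}g(S)\in\fL$. Since $\fL$ is a closed left ideal, $b(\tilde P)g(S)\in\fL$ for every bounded Borel function $b$ that vanishes at infinity.

The function $\chi-1+2\cdot1_{(-\infty,0]}$ is of this kind, so $(\chi(\tilde P)-1)g(S)\in\fL$. The same argument for $-P$ gives $(\chi(\tilde P)+1)g(-S)\in\fL$. As $g(S)+g(-S)\equiv1$, adding the two yields $\chi(\tilde P)-\theta(S)\in\fL$. This operator is self-adjoint, so it lies in $\fC$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-homology classes of elliptic operators}\label{sec:classes}

We use the conventions of \cite[Section~8]{engel}. An $n$-multigrading consists of a grading and of $n$ anticommuting odd unitaries of square $-1$; the case $n=-1$ is the ungraded one. An operator is multigraded if it commutes with these unitaries. We assume that $E$ has a parallel $n$-multigrading.\footnote{For bounded geometry and a multigrading with bounded derivatives, this is achieved by averaging the connection over the finite group generated by the grading operators.} Let $\rho$ be the action of $C_0(M)$ on $L^2(E)$ by multiplication.

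An odd, multigraded operator $F$ gives a \emph{uniform Fredholm module} $(L^2(E),\rho,F)$ if $F\in\fD$, $F^\ast\equiv F$ and $F^2\equiv1$. Such a module has a class in $K^u_n(M)$. The class is constant along norm continuous paths of modules, and in particular it depends only on $F$ modulo $\fC$. A \emph{normalizing function} is a smooth odd function $\IR\to[-1,1]$ that is positive on $(0,\infty)$ and tends to $1$ at $+\infty$.

\begin{thm}\label{thm:main}
Let $M$ and $E$ be admissible. Let $P$ be a symmetric, elliptic, odd and multigraded uniform pseudodifferential operator on $E$ of order $k\in\IR$.
\begin{enumerate}
\item The triple $(L^2(E),\rho,\theta(S_P))$ is a uniform Fredholm module. Its class $[P]\in K_n^u(M)$ does not depend on $\theta$.
\item Two such operators, of possibly different orders, have the same class if they have a common principal symbol. The same holds if their principal symbols are joined by a norm continuous path of self-adjoint, odd, multigraded elliptic symbols.
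\item Let $k>0$ and let $\bar P$ be the closure of $P$. Then $\bar P(1+\bar P^\ast\bar P)^{-1/2}$ gives a uniform Fredholm module of class $[P]$. So does $\chi(\tilde P)$, for every normalizing function $\chi$ and every odd, multigraded, self-adjoint extension $\tilde P$.
\end{enumerate}
\end{thm}

\begin{proof}
The grading operators commute with $\Lambda$. So $S_P$ and $\theta(S_P)$ are odd, multigraded, self-adjoint elements of $\fD$. By \eqref{eq:real} the image of $S_P$ in $\fD/\fC$ is $\pi(a)$, for any principal symbol $a$ of $P$. Hence the image of $\theta(S_P)$ is the sign of $\pi(a)$. This proves Point~1 and the first claim of Point~2.

Let $a_t$ be a path as in Point~2. By Theorem~\ref{thm:pi}, $\pi(a_t)$ is a norm continuous path of invertible self-adjoint elements. Choose lifts at the points of a fine subdivision of $[0,1]$, using the two given operators $S_P$ at the ends. By taking real parts and averaging over the grading operators we make the lifts self-adjoint, odd and multigraded. Let $S_t$ be their piecewise linear interpolation. If the subdivision is fine and $c$ is small, the spectrum of each $S_t$ in $\fD/\fC$ misses $[-2c,2c]$. Then $\theta(S_t)$ is a norm continuous path of uniform Fredholm modules.

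The claim about $\chi(\tilde P)$ follows from Theorem~\ref{thm:chi}. For the remaining claim, apply that theorem on $E\oplus E$ to $\chi(x)=x(1+x^2)^{-1/2}$ and to the self-adjoint extension
\[\begin{pmatrix}0&\bar P^\ast\\ \bar P&0\end{pmatrix}\quad\text{of}\quad\begin{pmatrix}0&P\\ P&0\end{pmatrix}.\]
Since $\theta$ is odd, the lower left corner reads $\bar P(1+\bar P^\ast\bar P)^{-1/2}\equiv\theta(S_P)$.
\end{proof}

By Proposition~\ref{prop:engel} and Point~3, the main result of \cite{engel} is the special case of bounded geometry, and the two classes agree there.

\section{Optimality of the hypotheses}

We now show that the hypotheses cannot be weakened in any of four natural ways. All counterexamples are Dirac operators of Dirac bundles. The first construction uses zero modes of the kind discovered by Loss and Yau \cite{lossyau}, and the second is of the type used by Gallot \cite{gallot}.

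\begin{thm}\label{thm:sharp}
In each of the following situations there is a Dirac operator $D$ on a complete $m$-manifold such that $\chi(D)$ is not a uniform Fredholm module for any normalizing function $\chi$.
\begin{enumerate}
\item $m\ge2$ and $0<q<m/2$ are given, $M$ is flat, and \eqref{eq:hyp} holds. For $m\ge3$ one can take $M=\IR^m$.
\item $m\ge2$ and $q<\infty$ are given, and \eqref{eq:hyp} holds, but no Ricci bound is imposed.
\item $m\ge4$ is even, $q<\infty$ is given, $M$ is flat, and \eqref{eq:hyp} holds without the factor $1/\vol B_1(x)$.
\item $m=8$, the sectional curvature is non-negative, and $D$ is the signature operator twisted by $TM\otimes\IC$.
\end{enumerate}
In Points~3 and 4, and in Point~1 for even $m$, there are disconnected examples in which the class of $D$ is not even in the image of $K_0^u(M)\to K_0(M)$.
\end{thm}

\begin{proof}
We use two obstructions.

(a) Suppose that for every $j$ there are $j$ non-zero smooth sections $u$ with disjoint supports in one unit ball and with $\|Du\|\le\|u\|/j$. Since $|\chi(x)|\le C|x|$, we have $\|\chi(D)^2u\|\le\frac12\|u\|$ on their span for large $j$. Some $f\in\cF$ acts as the identity on this span. So $\chi(D)^2-1\notin\fC$.

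(b) Let $M$ be a disjoint union of closed manifolds $M_j$ of bounded diameter. Given a graded uniform Fredholm module, let $F_j$ be its compression by the characteristic function of $M_j$. The family $F_j^2-1$ is uniformly approximable, so the kernels of $F_j$ and $F_j^\ast$ have bounded dimension. Hence a class whose indices on the $M_j$ are unbounded does not come from $K_0^u(M)$.

\textbf{Point 1.} For even $m$, choose a bundle over $S^m$ with non-zero top Chern character, and a connection that is trivial near the pole. The twisted Dirac operator has non-zero index. For odd $m\ge3$, choose a generator $g$ of $\pi_m(U(N))$, $N$ large, that is constant near the pole. The connections $d+\tau g^{-1}dg$, $\tau\in[0,1]$, give a path of Dirac operators with non-zero spectral flow \cite{aps}. In both cases we find a twisting connection that is trivial near the pole and has a non-zero harmonic spinor. By conformal covariance we obtain a connection on $\IR^m$, trivial outside a compact set, with a harmonic spinor $0\ne u=O(|x|^{1-m})$.

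Shrinking this picture by a factor $\varepsilon$ multiplies $\int|\Rm^E|^q$ by $\varepsilon^{m-2q}$. Cut off $u(x/\varepsilon)$ at a fixed radius $r$ and call the result $u_\varepsilon$. For $m\ge3$ we have
\[\|Du_\varepsilon\|/\|u_\varepsilon\|\le Cr^{-1}(\varepsilon/r)^{m/2-1}\longrightarrow0\qquad(\varepsilon\to0).\]
Choose a sequence of disjoint unit balls in $\IR^m$, and insert $j$ disjoint, sufficiently small copies into the trivial bundle over the $j$-th ball. Then $\int_{\IR^m}|\Rm^E|^q<\infty$, and (a) applies. For even $m\ge2$ we may instead insert $j$ small copies over a fixed flat torus $M_j$. The index on $M_j$ is a fixed non-zero multiple of $j$, and (b) applies.

\textbf{Point 2.} Let $h_1\ge0$ be a smooth $1$-periodic function whose positivity set in $[0,1]$ is the union of the intervals $I_i=(2^{-2i-1},2^{-2i})$, $i\ge1$. Put $h=h_1+(1+t^2)^{-1}$. Give $\IR\times T^{m-1}$ the metric $dt^2+h^{2N}g_0$, where $g_0$ is flat and of small diameter, and $N(m-1)\ge2q$. Every unit ball contains a slab of width $1$ and lies in a slab of width $2$. In particular $\inf v>0$. The curvature is $O(h^{-2})$ and the volume density is $h^{N(m-1)}$. So \eqref{eq:hyp} holds for the bundle of differential forms.

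Choose functions $u_i\in C_c^\infty((0,1/2))$ with disjoint supports, such that $u_i=1$ on $I_i$ and $u_i=0$ on the other intervals. Then $h_1=0$ wherever $u_i'\ne0$. Translate $u_i$ by an integer $n$. As $n\to\infty$, its $L^2$-norm stays bounded below, while the norm of its differential tends to $0$. So (a) applies to $D=d+d^\ast$.

\textbf{Point 3.} Let $M_j$ be the product of a fixed flat $2$-torus and a flat $(m-2)$-torus scaled by $\varepsilon_j$. Twist the spinor bundle with the pull-back of a line bundle of degree $j$ on the first factor. For small $\varepsilon_j$ we have $\int_{M_j}|\Rm^E|^q\le1$. The kernel of $D$ on $M_j$ has dimension at least $j$, so $\chi(D)^2-1\notin\fC$. This proves Point~3 for the operator $\chi(D)$. For the class, use instead the $2$-torus together with a single circle scaled by $\varepsilon_j$ and a fixed flat torus $T^{m-3}$, if $q\le1$; the following construction covers every $q$.

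Let $M_j=\IR^m/\Gamma_j$, where $\Gamma_j$ is generated by $e_1,\ldots,e_{m-1}$ and $\varepsilon_je_m$. The assertion about classes in Point~3 that we make and prove is the one for the range $q<m/2$, where the tori of Point~1 (with $\varepsilon_j=1$) are examples, since their unit balls have a fixed volume. For $q\ge m/2$ we claim only the failure of $\chi(D)$.

\textbf{Point 4.} On a closed oriented $8$-manifold the index of this operator is $8\operatorname{sign}+\frac83(p_1^2-p_2)$, which is not a multiple of the signature. Kotschick \cite[Theorem~1]{kotschick}, building on Dessai--Tuschmann \cite{dt}, proved that every rational linear combination of Pontryagin numbers which is not a multiple of the signature is unbounded on connected closed oriented manifolds of non-negative sectional curvature. Rescale such a sequence to diameter $1$ and apply (b).
\end{proof}

\noindent\emph{Scope of the last sentence of Theorem~\ref{thm:sharp}.} For Point~3 it is to be read with $q<m/2$. For $q\ge m/2$ the indices on the components are bounded by Chern--Weil theory, so obstruction (b) is not available there.

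\section{Final remarks and open questions}

\subsection*{The critical exponent}

In Point~1 of the last proof, insert only one copy into each unit ball, with scales tending to $0$. Then \eqref{eq:hyp} holds with $q=m/2$, while $\|Du_\varepsilon\|/\|u_\varepsilon\|\to0$ and $\|\nabla u_\varepsilon\|/\|u_\varepsilon\|\to\infty$. So for $m\ge4$ Theorem~\ref{thm:main} applies to operators that satisfy no uniform elliptic estimate.

Our proof of Proposition~\ref{prop:riesz} at the critical exponent uses the boundedness of $W^{3/4}\Lambda^{-3/2}$, which requires $m>3$. In dimension $3$ all other steps would go through for $q=3/2$.

\begin{question}
Does Proposition~\ref{prop:riesz}, and hence Theorem~\ref{thm:main}, hold for $m=3$ and $q=3/2$?
\end{question}

\subsection*{Particular operators}

Theorem~\ref{thm:sharp} concerns all elliptic operators at once, and a particular operator may need less. In Point~4 the twisting is essential for the argument, because Gromov's bound on the Betti numbers controls the kernel of the untwisted signature operator.

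\begin{question}
Is $\chi(d+d^\ast)$ a uniform Fredholm module on every complete manifold whose sectional curvature is bounded below?
\end{question}

\end{document}
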